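# Pushdown Bernoulli factories simulate exactly the analytic algebraic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mossel and Peres proved that if a pushdown automaton turns a coin of unknown bias $p$ into a coin of bias $f(p)$, then $f$ is algebraic. They asked whether every algebraic $f:(0,1)\to(0,1)$ arises in this way. We prove that $f$ arises if and only if it is algebraic and real analytic on the open interval. No condition is needed at the endpoints, and the running time can always be given exponential tails. The same theorem holds for a die with any number of faces. As an application, the numbers generated by Buffon machines with one stack and finitely many geometric bags are exactly the Kontsevich–Zagier periods in $(0,1)$.

## 1. Introduction

Fix $d\ge2$ and put
$$\Delta=\{p\in(0,1)^d: p_1+\dots+p_d=1\},\qquad \delta(p)=p_1\cdots p_d\le\tfrac14 .$$
We regard $\Delta$ as an open subset of $\mathbb R^{d-1}$. We are given a die with unknown law $p\in\Delta$. A coin is the case $d=2$.

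A *pushdown machine* has finitely many states and a finite stack alphabet. It starts in a fixed state with one fixed symbol on its stack. At each step it rolls the die. Depending on the roll, the state and the top symbol, it changes state and replaces the top symbol by a word, possibly empty. It halts when the stack is empty, and its final state determines an output $0$ or $1$.

The machine *simulates* $f$ if, for every $p\in\Delta$, it halts almost surely and outputs $1$ with probability $f(p)$. This is the model of [MP]. A function $f$ is *algebraic* if $P(p_1,\dots,p_{d-1},f(p))=0$ for some nonzero polynomial $P$ over $\mathbb Q$.

### Previous results

Keane and O'Brien [KO] determined which functions of a coin can be simulated with no computational restriction. Nacu and Peres [NP] showed that simulation with exponential tails forces analyticity, and that analyticity suffices on compact intervals. Their algorithms use unrestricted computation.

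Mossel and Peres [MP] showed that, for a coin, finite automata simulate exactly the rational functions over $\mathbb Q$ that map $(0,1)$ into itself. They proved that pushdown machines simulate only algebraic functions, constructed a machine for $\sqrt p$ (see also Wästlund [W]), and left the converse open [MP, §3]. For dice, Paes Leme and Schneider [PS] recently found a rational function that no finite automaton simulates.

Flajolet, Pelletier and Soria [FPS] asked which functions and numbers can be generated by simple "Buffon machines". They gave pushdown constructions based on context-free grammars, and conjectured that grammars and pushdown automata cannot produce a cube-root singularity. For their grammar construction this follows from the theorem of Banderier and Drmota [BD] that context-free generating functions have dyadic exponents.

### New results

**Theorem 1.** For $f:\Delta\to(0,1)$ the following are equivalent.

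- **(a)** A pushdown machine simulates $f$.
- **(b)** $f$ is algebraic and real analytic on $\Delta$.
- **(c)** A pushdown machine simulates $f$, and its running time $T$ has exponential tails, uniformly on compact subsets of $\Delta$, and satisfies $\mathbb E_pT\le\delta(p)^{-N}$ for some $N$.

So the question of Mossel and Peres has a negative answer: $\min(p,1-p)$ cannot be simulated. But failure of analyticity is the only obstruction. Every algebraic constant in $(0,1)$, every positive rational power of $p$, and the function of [PS] can be simulated.

In particular, the conjecture of [FPS] fails for general pushdown machines. Here is an explicit cube-root machine. In it, P tosses the $p$-coin, and "and" and "or" evaluate their second argument only when needed.

```
U: return one of   [U or U],  [V],                            chosen uniformly
V: return one of   [V or V],  [P and P],  [(P and U) or V],   chosen uniformly
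```

Once any call to U or V returns $1$, all pending calls return $1$, so the program halts almost surely. The success probabilities satisfy $u^2=v$ and $v^2+puv=pu+p^2$. Hence $(u^3-p)(u+p)=0$, and $u=p^{1/3}$.

To generate constants such as $\pi/4$ and $\log 2$, [FPS] introduced the *geometric bag*. A bag holds a hidden uniform number $U\in(0,1)$, whose bits are generated by fair flips when first needed. A query returns the $j$th bit of $U$, where $j\ge1$ is chosen with probability $2^{-j}$. Given $U$, the answers are independent $U$-coins. The multivariate case of Theorem 1 determines what such machines can generate.

**Theorem 2.** A number $\alpha\in(0,1)$ is the success probability of an almost surely halting pushdown machine, with a fair coin and finitely many independent bags that are never reset, if and only if $\alpha$ is a period in the sense of Kontsevich and Zagier [KZ].

In particular, such a machine exists for Euler's constant $\gamma$ exactly if $\gamma$ is a period, which is conjectured to be false.

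Finally, it is essential in Theorem 1 that $f$ be defined on all of $\Delta$.

**Theorem 3.** Let $f\in\mathbb Q(p)$ take values in $(0,1)$ on an infinite set $D\subset(0,1)$. Suppose a pushdown machine halts almost surely and outputs an $f(p)$-coin for every $p\in D$. Then $f$ maps all of $(0,1)$ into $(0,1)$. In particular, no pushdown machine simulates $2p$ on an infinite set.

### Plan of the proof

The difficulty in (a)⇒(b) is that the recursion may be critical, so that its fixed-point equations are singular. A martingale estimate shows that the singularity disappears after normalization (§3).

For the converse we study the ring generated by ratios of simulable functions. The Positivstellensatz shows that its elements with values in $(0,1)$ are simulable (§4). Recursion solves contracting systems exactly and extracts roots approximately (§5). Valuation theory then shows that the ring approximates every continuous algebraic function, to any order at the boundary (§6). For analytic functions, a last recursion removes the error (§7). We make no attempt to bound the size of the machine.

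## 2. Tools from real algebraic geometry

Let $\Bbbk$ be the field of real algebraic numbers. *Semialgebraic* always means semialgebraic with coefficients in $\Bbbk$, or equivalently in $\mathbb Q$. We freely use quantifier elimination and Tarski's transfer principle.

A continuous function on $\Delta$ is algebraic if and only if it is semialgebraic. Indeed, a semialgebraic graph lies in a hypersurface. Conversely, a continuous root of $P$ agrees with one root function on each open cell of a cylindrical decomposition for $P$, and its graph is the closure of these pieces in $\Delta\times\mathbb R$.

Let $\mathcal S$ be the ring of continuous semialgebraic functions on $\Delta$. Analytic semialgebraic functions are called *Nash*. We use five standard results.

**(T1) Growth** [BCR, Prop. 2.6.2]. Every $g\in\mathcal S$ satisfies $|g|\le\delta^{-N}$ for some $N$. (Apply the cited result on the closed set $\{(p,1/\delta(p)):p\in\Delta\}$.)

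**(T2) Finiteness** [BCR, Thm. 2.7.2]. Every open semialgebraic set has the form $\{\max_i\min_jP_{ij}>0\}$ for finitely many polynomials $P_{ij}$ over $\Bbbk$. Every closed one has the form $\{\max_i\min_jP_{ij}\ge0\}$.

**(T3) Positivstellensatz** [BCR, §4.4]. Let $Z\subset\mathbb R^n$ be the set of nonnegative solutions of a system of polynomial equations over $\mathbb Q$. If a polynomial $G$ over $\mathbb Q$ is positive on $Z$, then $\sigma G=1+\tau$ on $Z$. Here $\sigma$ and $\tau$ are finite sums of terms $\pi h^2$, with $\pi$ a monomial and $h$ a polynomial over $\mathbb Q$. (For rational coefficients, combine the formal Positivstellensatz with transfer.)

**(T4) Artin–Mazur** [BCR, Thm. 8.4.4]. If $f$ is Nash on $\Delta$, there are a Nash map $y=(y_1,\dots,y_q)$ with $y_1=f$ and a vector $G$ of polynomials over $\Bbbk$ such that
$$G(p,y(p))=0,\qquad \operatorname{rank}\partial_yG(p,y(p))=q\qquad(p\in\Delta).$$
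(The theorem, applied over $\Bbbk$ and transferred to $\mathbb R$, makes the graph of $y$ an open subset of a nonsingular algebraic set. Take generators of its ideal.)

**(T5) Real closed fields** [EP, Thm. 4.3.7]. Let $F$ be an ordered field with a convex valuation ring $O$. If $O$ is henselian, its residue field is real closed, and its value group is divisible, then $F$ is real closed.

## 3. Simulable functions are analytic

### The return equations

We recall the standard equations of a pushdown machine [MP, EKM, EY]. A *head* is a pair (state, top symbol). We consider only heads that can occur in a run.

Each step begins a *call*, which lasts until the stack first becomes shorter than it was before that step. The state at that moment is the *exit* of the call. If the step replaces the top symbol by $X_1\cdots X_k$, the call has $k$ children, executed in order. So a run is a tree of calls, and $T$ is its number of vertices.

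Let $x_{h,t}(p)$ be the probability that a call with head $h$ ends with exit $t$. Let $E$ be the set of pairs $(h,t)$, called *types*, for which this probability is positive. The set $E$ does not depend on $p\in\Delta$.

Conditioning on the first step gives $x=\Phi(p,x)$, where
$$\Phi_{h,t}(p,x)=\sum_{a=1}^dp_a\sum_{s_2,\dots,s_k}\ \prod_{i=1}^kx_{(s_i,X_i),\,s_{i+1}}.$$
Here the roll $a$ takes $h$ to the state $s_1$ and the word $X_1\cdots X_k$, and $s_{k+1}=t$. Only products whose indices all lie in $E$ are included. For $k=0$ the inner sum is $\mathbf 1_{s_1=t}$.

The iterates of $\Phi(p,\cdot)$ starting from $0$ count trees of bounded height, and increase to $x(p)$. Hence $x(p)$ is the least nonnegative fixed point, and $x$ is semialgebraic.

For $v\in\mathbb R^E$ put $(\Sigma v)_h=\sum_tv_{h,t}$, and call $v$ *normalized* if $\Sigma v=\mathbf 1$. Suppose the machine halts almost surely at $p$. Then every call ends almost surely, so $x(p)$ is normalized. Minimality now gives a fact noted in [MP]:
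$$x(p)\text{ is the only nonnegative normalized fixed point of }\Phi(p,\cdot).\tag{1}$$

Summing over $s_{k+1},s_k,\dots$ in turn shows that $\Phi(p',\cdot)$ preserves the affine space of normalized vectors, for every $p'\in\Delta$.

Let $J=\partial_x\Phi(p,x(p))$. Let $B_{h,h'}$ be the expected number of children with head $h'$ of a call with head $h$. The same summation gives
$$\Sigma J=B\Sigma.\tag{2}$$

The spectral radius of $J$ is at most $1$. To see this, let $\xi_{h,t}(z)=\mathbb E_h[z^T;\text{ exit }t]$ for $0<z<1$. Then $\xi=z\Phi(p,\xi)$, so
$$\xi'(z)\ge z\,\partial_x\Phi(p,\xi(z))\,\xi'(z).$$
The vector $\xi'(z)$ is finite and strictly positive, so $z\,\partial_x\Phi(p,\xi(z))$ has spectral radius at most $1$. Now let $z\uparrow1$. Since $\Sigma$ is onto, (2) shows that $B$ also has spectral radius at most $1$.

### Nonsingularity after normalization

The matrix $J$ can have eigenvalue $1$. The next proposition shows that this is harmless.

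**Proposition 4.** Suppose the machine halts almost surely at $p$. If $Jv=v$ and $\Sigma v=0$, then $v=0$.

*Proof.* Give each call of type $e$ the *score* $v_e/x_e$, and let $R_n$ be the total score of the calls at depth $n$.

Conditioned on the type of its root, the tree of types is a multitype branching process. Its mean matrix has entries $J_{e,e'}x_{e'}/x_e$, as the formula for $\Phi$ shows. Therefore
$$v_{h,t}=(J^nv)_{h,t}=\mathbb E_h[R_n;\text{ the root has exit }t].\tag{3}$$

Suppose $v\ne0$. Consider the strongly connected components of the graph of $B$ that contain a head $h$ with $v_{h,\cdot}\neq0$. Choose one of them, $C$, from which none of the others can be reached. Start from a head $h\in C$. Then every call with head outside $C$ has score $0$.

The calls at depth $n$ occupy disjoint time intervals, and their number is bounded for fixed $n$. Given the past at the start of such a call, with head $h'$ say, its score has mean $\sum_tv_{h',t}=0$. In chronological order the scores are thus martingale differences. With $K=\max_e|v_e/x_e|$, we obtain
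$$\mathbb E_hR_n^2\le K^2\sum_{h'\in C}(B^n)_{h,h'}.$$

Paths from $C$ to $C$ stay in $C$. The block of $B$ on $C$ has a strictly positive eigenvector with eigenvalue in $[0,1]$, so its powers are bounded. Hence $\sup_n\mathbb E_hR_n^2<\infty$. By (3) and Cauchy–Schwarz,
$$|v_{h,t}|^2\le \mathbb E_hR_n^2\cdot\mathbb P_h(\text{the tree reaches depth }n).$$
The tree is almost surely finite, so the right side tends to $0$. Thus $v$ vanishes on $C$, a contradiction. ∎

**Proof of (a)⇒(b).** Each $x_{h,t}$ is an increasing limit of polynomials, hence lower semicontinuous. Since $\sum_tx_{h,t}=1$ on $\Delta$, each is continuous.

The map $(p,x)\mapsto x-\Phi(p,x)$ sends $\Delta\times\{\Sigma x=\mathbf 1\}$ into $\ker\Sigma$. By Proposition 4, its derivative in $x$ at $(p,x(p))$ is an automorphism of $\ker\Sigma$. The analytic implicit function theorem and the continuity of $x$ show that $x$ is analytic. It is also semialgebraic, and $f$ is a sum of some of its coordinates. ∎

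### Running times

Call a machine *fast* if $\mathbb E_pT<\infty$ for all $p\in\Delta$. The following is a uniform version of known facts [BKKV, WK].

**Lemma 5.** Every fast machine satisfies the time bounds in (c).

*Proof.* The expected durations of calls form the finite vector $\sum_nB^n\mathbf 1=(I-B)^{-1}\mathbf 1$. Its entries lie in $\mathcal S$, so (T1) bounds the mean.

Fix $p$. Since $B^n\to0$ and $J\ge0$, (2) gives $J^n\to0$. Put $w=(I-J)^{-1}\mathbf 1>0$ and $y=x(p)+\varepsilon w$. For small $\varepsilon>0$,
$$\Phi(p,y)=y-\varepsilon\mathbf 1+O(\varepsilon^2)<y.$$
Hence $z\Phi(p',y)\le y$ for some $z>1$ and all $p'$ near $p$. Iterating $z\Phi(p',\cdot)$ from $0$ gives $\mathbb E_h[z^T;\text{ exit }t]\le y_{h,t}$ for all such $p'$. Markov's inequality and compactness finish the proof. ∎

Since (c)⇒(a) is trivial, it remains to build a fast machine for every Nash function $f:\Delta\to(0,1)$.

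## 4. Subtraction

We describe machines as finite systems of recursive procedures with finite local memory. These compile into pushdown machines in the usual way, and rolls made during bookkeeping are ignored. Von Neumann's trick and rejection sampling provide all rational probabilities. By Wald's argument, a program is fast if it makes a finite expected number of elementary steps and calls to fast subroutines.

Let $\mathcal C$ be the set of functions $\Delta\to(0,1)$ simulated by fast machines. It contains the $p_a$ and the rationals in $(0,1)$. It is closed under products, averages and $g\mapsto1-g$. Define
$$\mathcal P=\{a/b:a,b\in\mathcal C\},\qquad \mathcal R=\{a-b:a,b\in\mathcal P\}.$$
Then $\mathcal P$ contains $\mathcal C$ and the positive rationals, and is closed under sums, products and quotients. So $\mathcal R$ is a ring containing $\mathbb Q[p,1/\delta]$. By §3, $\mathcal R\subset\mathcal S$.

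Given $a_1,\dots,a_n\in\mathcal P$, a fast machine can choose $i$ with probability proportional to $a_i$. Write $a_i=c_i/c$ with $c,c_i\in\mathcal C$. Choose $i$ uniformly, toss a $c_i$-coin, and repeat until the toss succeeds. (This is the Bernoulli race of [DHKN].) In particular,
$$g\in\mathcal P\text{ and }1-g\in\mathcal P\ \Longrightarrow\ g\in\mathcal C.\tag{4}$$

**Lemma 6.** If $h\in\mathcal R$ and $\varepsilon\in\mathcal P$, then $h^2+\varepsilon\in\mathcal P$.

*Proof.* Write $h=a-b$ with $a,b\in\mathcal P$, and put $\kappa=\varepsilon/(2a)$. Let the procedure W return (W or W), $0$, or $1$, with probabilities proportional to $a$, $b$, $\kappa$. The third option ends the whole computation. So the number of calls is dominated by a geometric variable, and W is fast.

Its success probability $w\in\mathcal C$ satisfies $(a+b+\kappa)w=a(2w-w^2)+\kappa$. Equivalently, $h=\alpha-\beta$, where
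$$\alpha=aw\in\mathcal P,\qquad\beta=\kappa(1-w)/w\in\mathcal P.$$
Since $2\alpha\beta=\varepsilon(1-w)$, we get $h^2+\varepsilon=\alpha^2+\beta^2+\varepsilon w\in\mathcal P$. ∎

**Proposition 7.** If $g\in\mathcal R$ is positive on $\Delta$, then $g\in\mathcal P$. If also $g<1$ on $\Delta$, then $g\in\mathcal C$.

*Proof.* After clearing denominators, we may assume $g=a-b$ with $a,b\in\mathcal C$. Take fast machines for $a$ and $b$. Let $\zeta(p)$ be the vector consisting of $p_1,\dots,p_d$, of $1/\delta(p)$, and of all the return probabilities $x_{h,t}(p)$ of both machines. Each return probability lies in $\mathcal C$ or equals $1$, so every coordinate of $\zeta$ lies in $\mathcal P$.

By (1), $\zeta(\Delta)$ is exactly the set of nonnegative solutions $(p,\lambda,x)$ of
$$\sum_ip_i=1,\qquad \lambda\,p_1\cdots p_d=1,\qquad x=\Phi(p,x),\qquad \Sigma x=\mathbf 1,$$
where the last two equations are imposed for both machines. Moreover, $g$ is an integer linear form in $\zeta$.

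By (T3), $\sigma g=1+\tau$, where $\sigma$ and $\tau$ are sums of terms $\pi h^2$ with $\pi\in\mathcal P$ and $h\in\mathcal R$. It follows that
$$g=\frac{1+\tau+\sigma g^2}{1+\sigma+\tau}.$$
The numerator and denominator both have the form
$$1+\sum_{j=1}^n\pi_jh_j^2=\sum_{j=1}^n\pi_j\Big(h_j^2+\frac1{n\pi_j}\Big),$$
so both lie in $\mathcal P$ by Lemma 6. The second assertion follows by applying the first to $g$ and $1-g$ and using (4). ∎

## 5. Solving equations by recursion

Write $g_n\to g$ in $\mathcal S$ if, for every $N$, we have $|g_n-g|\le\delta^N$ on $\Delta$ for all large $n$. This defines a metrizable topology, in which addition and multiplication are continuous by (T1). Let $\overline{\mathcal R}$ be the closure of $\mathcal R$ in $\mathcal S$. It is a ring.

**Lemma 8.** Let $g\in\overline{\mathcal R}$. If $g>0$, then $1/g\in\overline{\mathcal R}$. If $g\ge0$, then $g^{1/k}\in\overline{\mathcal R}$ for every $k\ge1$. Consequently $\overline{\mathcal R}$ is closed under $|\cdot|$, $\max$ and $\min$.

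*Proof.* Let $g\ge0$. Approximating $g$ within $\delta^n$ and adding $2\delta^n$ gives $g_n\in\mathcal R$ with $g_n>g$ and $g_n\to g$. By Proposition 7, $g_n\in\mathcal P$. If $g>0$, then $|1/g_n-1/g|\le g^{-2}|g_n-g|$, which proves the first assertion.

Every odd integer divides some $2^m-1$ with $m\ge2$. So, by composing roots and taking powers, it suffices to treat $k=2$ and $k=2^m-1$. Since $|g_n^{1/k}-g^{1/k}|\le|g_n-g|^{1/k}$, we may assume $g\in\mathcal P$. After multiplying by a high power of $\delta^k$, we may assume $g\in\mathcal C$.

For $k=2$, let U return either (U or U) or a $g$-coin, with probability $1/2$ each. Every call ends the whole computation with probability at least $g/2$, so U is fast. Its success probability satisfies $u^2=g$.

For $k=2^m-1$, put $\varepsilon=\delta^N$ and define procedures $\mathrm U_1,\dots,\mathrm U_m$. With probability $1/2$, $\mathrm U_i$ returns ($\mathrm U_i$ or $\mathrm U_i$). Otherwise it returns $\mathrm U_{i+1}$ if $i<m$, and for $i=m$ it returns
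$$\varepsilon\text{-coin}\ \text{ or }\ (g\text{-coin and }\mathrm U_1).$$
With probability at least $2^{-m}\varepsilon$, any given call descends directly to the $\varepsilon$-coin and obtains $1$. All pending calls then return $1$. Hence the program is fast.

The success probabilities satisfy $u_i^2=u_{i+1}$ for $i<m$, and $u_m^2=\varepsilon+(1-\varepsilon)gu_1$. So $u=u_1$ lies in $\mathcal C$ and
$$u(u^k-g)=\varepsilon(1-gu)\in(0,\varepsilon).$$
Thus $w=u-g^{1/k}$ is positive. Since $u\ge w$ and $u^k-g\ge w^k$, we get $w^{k+1}\le\delta^N$. As $N$ is arbitrary, $g^{1/k}\in\overline{\mathcal R}$.

Finally, $|g|=(g^2)^{1/2}$, and this also gives $\max$ and $\min$. ∎

**Lemma 9.** For all $q,\ell\ge1$ there is $\eta=\eta(q,\ell)>0$ with the following property. Let $Q=(Q_1,\dots,Q_q)$ be polynomials of degree at most $\ell$ in $Z_1,\dots,Z_q$, whose coefficients lie in $\mathcal S$ and are bounded by $2\eta$ in absolute value. Then $Q$ has a unique fixed point $z(p)\in[-1,1]^q$ for each $p$. Moreover:

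1. If the coefficients lie in $\mathcal R$, then $z\in\mathcal R^q$.
2. If they lie in $\overline{\mathcal R}$ and are bounded by $\eta$, then $z\in\overline{\mathcal R}^{\,q}$.

*Proof.* Let $M$ be the number of monomials of degree at most $\ell$, and put $\eta=1/(8M\ell)$. Then $Q$ maps $[-1,1]^q$ into $[-\frac14,\frac14]^q$ and is $\frac14$-Lipschitz in the maximum norm. So the fixed point exists, is unique, and is a Lipschitz semialgebraic function of the coefficients. Part 2 therefore follows from part 1 by approximation.

For part 1, write $Q_i=\sum_\nu a_{i\nu}Z^\nu$. By Proposition 7, $\frac12(1+a_{i\nu}/(4\eta))\in\mathcal C$. So a fast machine produces a random sign $\pm1$ with mean $a_{i\nu}/(4\eta)$.

Define sign-valued procedures $\mathrm Z_1,\dots,\mathrm Z_q$. The procedure $\mathrm Z_i$ selects each multi-index $\nu$ with probability $4\eta$. It then returns the product of a sign of mean $a_{i\nu}/(4\eta)$ and of $\nu_j$ independent calls to $\mathrm Z_j$ for each $j$. With the remaining probability it returns a fair sign.

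Each call has at most $4\eta M\ell=\frac12$ recursive children on average, so the program is fast. The vector of means is a fixed point of $Q$ in $[-1,1]^q$, hence equals $z$. Thus $(1+z_i)/2\in\mathcal C$. ∎

**Lemma 10.** Let $r$ be a simple real root of $P\in\mathbb R[Y]$, and let $\eta>0$. There are rationals $c$, $\rho>0$ and $\mu\ne0$ such that $r$ is the only root of $P$ in $[c-\rho,c+\rho]$, and all coefficients of
$$Q(Z)=Z-\mu\rho^{-1}P(c+\rho Z)\tag{5}$$
have absolute value less than $\eta$.

*Proof.* For $c=r$ and $\mu=1/P'(r)$, the coefficients are $O(\rho)$. Fix a small rational $\rho$, then perturb $c$ and $\mu$ to rationals. ∎

Apply Lemmas 9 and 10 to the minimal polynomial of $r\in\Bbbk$. The fixed point $z$ satisfies $c+\rho z=r$. Hence
$$\Bbbk\subset\mathcal R.\tag{6}$$

## 6. Density

**Theorem 11.** $\overline{\mathcal R}=\mathcal S$.

We first prove this modulo each maximal ideal $\mathfrak m$ of $\mathcal S$. The valuation argument is of a kind familiar from [DMM].

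Let $L=\mathcal S/\mathfrak m$, and write $[g]$ for the class of $g$. The classes of nonnegative functions define an ordering of $L$. Indeed, they are closed under sums and products. Every class or its negative is among them, since $[g]^2=[|g|]^2$. And $-1$ is not among them, since $1+g$ is a unit whenever $g\ge0$. The quotient map preserves $|\cdot|$, $\max$ and $\min$.

**Lemma 12.** The image $F$ of $\overline{\mathcal R}$ in $L$ is all of $L$.

*Proof.* **Step 1: $F$ is a field whose positive elements have roots of all orders.** Let $g\in\overline{\mathcal R}$ with $[g]>0$. Applying (T1) to a representative of $[g]^{-1}$ gives $[g]\ge[\delta^N]$ for some $N$. So $[g]$ is also represented by the positive function $\max(g,\delta^N)\in\overline{\mathcal R}$. Now apply Lemma 8.

**Step 2: $F$ is real closed.** Let $O$ be the convex valuation ring of elements of $F$ that are bounded by an integer. The standard part map $\operatorname{st}:O\to\mathbb R$ identifies the residue field with a subfield $F_0$ of $\mathbb R$. The value group is divisible by Step 1.

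Let $P\in O[Y]$ be monic, and let $r\in\mathbb R$ be a simple root of $\operatorname{st}P$. We claim that $P$ has a root in $O$ with standard part $r$.

Choose $c,\rho,\mu$ by Lemma 10 for $\operatorname{st}P$, with $\eta=\eta(1,\deg P)$. Form the polynomial (5) using $P$ itself. Its coefficients lie in $F$ and have absolute value less than $\eta$. Lift them to $\overline{\mathcal R}$, and truncate the lifts to $[-\eta,\eta]$ using $\max$ and $\min$. This does not change their classes.

Lemma 9 gives a fixed point $z\in\overline{\mathcal R}$ of the lifted polynomial, with $|z|\le1$. Then $c+\rho[z]\in O$ is a root of $P$. Its standard part is a root of $\operatorname{st}P$ in $[c-\rho,c+\rho]$, so it equals $r$. This proves the claim.

For $r\in F_0$, the claim says that $O$ is henselian. Applied to a lift of a minimal polynomial, it shows that every real number algebraic over $F_0$ lies in $F_0$. So $F_0$ is real closed, and (T5) applies.

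**Step 3: $F=L$.** Let $f\in\mathcal S$. Its graph is closed in $\Delta\times\mathbb R$. By (T2), applied to the closure of the graph, there is an expression $\Psi=\max_i\min_jP_{ij}$ over $\Bbbk$ such that, for $p\in\Delta$,
$$y=f(p)\iff\Psi(p,y)\ge0.$$
By transfer, over every real closed field, each point $p$ of the open simplex has exactly one $y$ with $\Psi(p,y)\ge0$.

The classes $[p_a]$ lie in $F$, are positive, and sum to $1$. So $\Psi([p],y)\ge0$ has a solution $y\in F$. The quotient map preserves weak inequalities, so $[f]$ is also a solution. Uniqueness in the real closure of $L$ gives $[f]=y\in F$. ∎

*Proof of Theorem 11.* Fix $f\in\mathcal S$ and $N$. For $g\in\overline{\mathcal R}$ put
$$\psi_g=\max(0,\delta^N-|f-g|)\in\mathcal S.$$
No maximal ideal contains every $\psi_g$. Indeed, Lemma 12 provides $g$ with $[g]=[f]$, and then $[\psi_g]=[\delta^N]\ne0$. So finitely many of them, $\psi_{g_1},\dots,\psi_{g_n}$, generate the unit ideal. Hence the open semialgebraic sets $\Omega_i=\{\psi_{g_i}>0\}$ cover $\Delta$.

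By (T2), (6) and Lemma 8, there are nonnegative $\varphi_i\in\overline{\mathcal R}$ with $\{\varphi_i>0\}=\Omega_i$. By Lemma 8 again,
$$g=\frac{\sum_i\varphi_ig_i}{\sum_i\varphi_i}\in\overline{\mathcal R},$$
and $|f-g|\le\delta^N$. Since $N$ is arbitrary and $\overline{\mathcal R}$ is closed, $f\in\overline{\mathcal R}$. ∎

## 7. Exact simulation

**Proof of (b)⇒(c).** Let $f:\Delta\to(0,1)$ be Nash, and take $y$ and $G$ from (T4). The matrix $A=\partial_yG(p,y(p))$ has the left inverse $\Lambda=(A^{\mathsf T}A)^{-1}A^{\mathsf T}$, whose entries lie in $\mathcal S$. Let $\eta=\eta(q,\deg G)$ and $\rho=\delta^N$, and consider
$$Q^0(Z)=Z-\rho^{-1}\Lambda\,G(p,y+\rho Z).$$
Its constant and linear terms vanish. Each coefficient of degree $j\ge2$ is $\rho^{j-1}$ times an element of $\mathcal S$ that does not depend on $N$. By (T1), we can fix $N$ so that all coefficients are bounded by $\eta$ on $\Delta$.

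By Theorem 11, we can approximate $y$ and $\Lambda$ by $y'$ and $\Lambda'$ with entries in $\mathcal R$. Put
$$Q(Z)=Z-\rho^{-1}\Lambda'\,G(p,y'+\rho Z).$$
By (6), its coefficients lie in $\mathcal R$. They converge to those of $Q^0$ as $y'\to y$ and $\Lambda'\to\Lambda$. So we can arrange that they are bounded by $2\eta$ and that $|y_i-y_i'|\le\rho$ for all $i$.

The vector $z=(y-y')/\rho$ lies in $[-1,1]^q$. It is a fixed point of $Q$, because $G(p,y)=0$. By Lemma 9, $z\in\mathcal R^q$. Hence $f=y_1'+\rho z_1\in\mathcal R$. Proposition 7 gives $f\in\mathcal C$, and Lemma 5 gives the time bounds. This completes the proof of Theorem 1. ∎

The weighted choice of §4 extends the theorem to outputs with more than two values. A map between open simplices can be simulated exactly when all its coordinates are Nash.

## 8. Buffon numbers are periods

A real *period* is the value of an absolutely convergent integral of a rational function over $\mathbb Q$ on a semialgebraic set [KZ]. Viu-Sos [V] proved that every positive period is the volume of a compact semialgebraic set.

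**Proof of Theorem 2.** Consider a machine with $k$ bags, and condition on their hidden values $u\in(0,1)^k$. We may let it query the coin and all the bags at every step, ignoring answers it does not need. It is then a pushdown machine whose die has probabilities polynomial in $u$. By §3, its success probability $f(u)$ is semialgebraic. The overall success probability is the volume of $\{(u,t):0<t<f(u)\}$, which is a period.

Conversely, let $\alpha\in(0,1)$ be the volume of a compact semialgebraic set in $\mathbb R^k$. Up to a null set, this set is a finite disjoint union of bounded open cylindrical cells with Nash walls [BCR, §9.1]:
$$\{x:\ a_i(x_1,\dots,x_{i-1})<x_i<b_i(x_1,\dots,x_{i-1}),\quad 1\le i\le k\}.$$
The substitution $x_i=a_i+u_i(b_i-a_i)$ parametrizes such a cell by $(0,1)^k$. Its Jacobian $\prod_i(b_i-a_i)$ is bounded and Nash. Summing over the cells gives a bounded Nash function $g$ on $(0,1)^k$ with integral $\alpha$.

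Now put
$$g_n(u)=n^{-k}\sum_{j\in\{0,\dots,n-1\}^k}g\Big(\frac{j+u}{n}\Big).$$
Each $g_n$ is Nash and has integral $\alpha$. The function $g$ is bounded and continuous on the open cube, hence Riemann integrable. The values of $g_n$ are Riemann sums for $g$, so $g_n\to\alpha$ uniformly. Fix $n$ with $0<g_n<1$.

Query all $k$ bags, and repeat until at most one answers $1$. Return the index of that bag, or $k+1$ if there is none. Given $u$, this is a die whose law $p$ is proportional to
$$\Big(\frac{u_1}{1-u_1},\dots,\frac{u_k}{1-u_k},1\Big).$$
The map $u\mapsto p$ is a bijection onto the open simplex, with inverse $u_i=p_i/(p_i+p_{k+1})$. By Theorem 1, a pushdown machine turns this die into a $g_n(u)$-coin for every $u\in(0,1)^k$. It halts almost surely, and its success probability is $\int g_n=\alpha$. ∎

We do not claim that the expected running time stays finite after averaging over the bags.

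## 9. No doubling

**Proof of Theorem 3.** The set of $p$ at which the machine halts almost surely with success probability $f(p)$ is semialgebraic and infinite. So it contains an open interval $I$, on which we may assume that all the $x_e$ are analytic.

These functions and $p$ generate a function field of one variable over $\mathbb R$. Let $Y$ be the set of real points of its nonsingular projective model. This is a compact one-dimensional manifold. Write $\hat p$ and $\hat x_e$ for the corresponding rational functions on $Y$. They satisfy
$$\hat x=\Phi(\hat p,\hat x),\qquad\Sigma\hat x=\mathbf 1,\qquad f(\hat p)=\sum_{t\text{ with output }1}\hat x_{h_0,t},\tag{7}$$
where $h_0$ is the initial head.

Let $W\subset Y$ be the set where $0<\hat p<1$ and all $\hat x_e\in[0,1]$. The map $\hat p:W\to(0,1)$ is proper. On $W$, minimality of the return probabilities gives $\hat x_e\ge x_e(\hat p)>0$. Together with $\Sigma\hat x=\mathbf 1$, this shows that $W$ is open in $Y$.

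Thus $\hat p:W\to(0,1)$ is a proper smooth map between one-dimensional manifolds without boundary, and it has a degree modulo $2$. By (1), every point of $W$ over $p\in I$ has coordinates $(p,x(p))$. The map $(\hat p,\hat x)$ is birational onto its image, so all but finitely many $p\in I$ have exactly one preimage in $W$. The degree is therefore odd, and $\hat p(W)=(0,1)$.

Both outputs are possible, and all the $\hat x_e$ are positive on $W$. So (7) gives $0<f(\hat p)<1$ on $W$. Hence $f$ maps $(0,1)$ into $(0,1)$. ∎
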